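\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\tz}{\tilde\zeta}

\title[A short proof for quasilinear conductivities]{A short proof of uniqueness in the Calder\'on problem for isotropic quasilinear conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\^arstea, Feizmohammadi, Kian, Krupchyk and Uhlmann proved that in dimension $n\ge3$ the Dirichlet--to--Neumann map determines a conductivity $\gamma(x,u,\nabla u)$ that is holomorphic in $(u,\nabla u)$. We give a short proof of their theorem. An energy estimate yields an integral identity for the first Taylor term at which two conductivities differ. In degree at least two, a single substitution of complex geometric optics solutions turns this identity into the vanishing of a Fourier transform. The proof uses no concentrating solutions, no stationary phase and no induction on the degree.
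\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded open subset of $\R^n$, $n\ge3$, whose boundary is $C^\infty$ and has outer unit normal $\nu$. By a quasilinear conductivity we mean a function $\gamma:\Om\times\C\times\C^n\to\C$ such that
\begin{enumerate}
\item[(H1)] $\gamma(\cdot,0,0)$ is positive and belongs to $C^\infty(\Om)$;
\item[(H2)] for some $\alpha\in(0,1)$, $(\rho,\mu)\mapsto\gamma(\cdot,\rho,\mu)$ is a holomorphic map from $\C\times\C^n$ to $C^{1,\alpha}(\Om)$.
\end{enumerate}
When $f$ is small in $C^{2,\alpha}(\p\Omega)$, the Dirichlet problem
\begin{equation}\label{eq:bvp}
\begin{cases}
\nabla\cdot(\gamma(x,u,\nabla u)\nabla u)=0&\text{in }\Omega,\\
u=f&\text{on }\p\Omega
\end{cases}
\end{equation}
has exactly one small solution $u_f\in C^{2,\alpha}(\Om)$, see Appendix~\ref{app:direct}. The boundary measurements are encoded in the Dirichlet--to--Neumann map
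\[
\Lambda_\gamma(f)=\gamma(x,u_f,\nabla u_f)\,\p_\nu u_f\big|_{\p\Omega}.
\]
Calder\'on \cite{Ca} asked, for $\gamma=\gamma(x)$, whether $\Lambda_\gamma$ determines $\gamma$. The answer in the quasilinear case is the main theorem of C\^arstea, Feizmohammadi, Kian, Krupchyk and Uhlmann \cite{CFKKU}. Our purpose is to give a simpler proof of it.

\begin{thm}\label{thm:main}
Let $\gamma_1$ and $\gamma_2$ satisfy (H1) and (H2). If there is $\delta>0$ such that $\Lambda_{\gamma_1}(f)=\Lambda_{\gamma_2}(f)$ whenever $\|f\|_{C^{2,\alpha}(\p\Omega)}<\delta$, then $\gamma_1=\gamma_2$ on $\Om\times\C\times\C^n$.
\end{thm}

We now outline the proof. The uniqueness theorem of Sylvester and Uhlmann \cite{SU} for the linear equation shows that $\gamma_1(\cdot,0,0)$ and $\gamma_2(\cdot,0,0)$ are the same function $\gamma_0$. This is the only result on inverse problems that we quote without proof. Put
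\[
L=\nabla\cdot(\gamma_0\nabla\,\cdot\,),\qquad \cH=\{u\in C^\infty(\Om;\C): Lu=0\text{ in }\Omega\}.
\]
The dot product is extended bilinearly to $\C^n$, and a nonzero $\zeta\in\C^n$ is called \emph{null} if $\zeta\cdot\zeta=0$. An energy estimate shows that the lowest order Taylor term $P$ of $\gamma_1-\gamma_2$ satisfies the hypothesis of the next proposition, which is an unpolarized form of \cite[Proposition 1.2]{CFKKU}.

\begin{prop}\label{prop:main}
Let $0<\gamma_0\in C^\infty(\Om)$, and let $P(x,\rho,\mu)$ be a homogeneous polynomial of degree $m\ge0$ in $(\rho,\mu)\in\C\times\C^n$ with coefficients in $C(\Om)$. If
\begin{equation}\label{eq:identity}
\int_\Omega P(x,u,\nabla u)\,\nabla u\cdot\nabla v\,dx=0\qquad\text{for all }u,v\in\cH,
\end{equation}
then $P=0$.
\end{prop}

The difficulty lies in the case where $P=T(x;\mu,\dots,\mu)$ for a symmetric tensor $T$ of rank $m\ge2$. After polarization, \eqref{eq:identity} involves $m+2$ solutions. In \cite{CFKKU} these are complex geometric optics (CGO) solutions along two null vectors $\zeta,\tz$, with amplitudes cut off near two planes in the manner of \cite{GU}. Shrinking the cutoffs and inverting a Fourier transform on the line of intersection gives $T(x;\zeta,\dots,\zeta,\tz)=0$. For $m\ge3$ this does not force $T=0$, and the remaining information is extracted by an induction in which CGO solutions are traded for arbitrary ones. Two observations let us dispense with both the localization and the induction.

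First, the $m+2$ solutions can be divided into a $\zeta$-group and a $\tz$-group of \emph{any} sizes, provided that each group has at least two members. The large exponentials can then be made to cancel within each group. Since $\tz\cdot\tz=0$, exactly one component $T(x;\zeta,\dots,\zeta,\tz,\dots,\tz)$ survives in the limit. Every mixed component is obtained in this way, and these components determine $T$.

Second, $e^{\eta\cdot x}$ is an admissible amplitude for the direction $\zeta$ for every \emph{complex} $\eta$ with $\eta\cdot\zeta=0$. The two complex hyperplanes $\zeta^\perp$ and $\tz^\perp$ span $\C^n$. So with $\zeta$ and $\tz$ fixed, the product of the amplitudes can be any plane wave $e^{i\xi\cdot x}$, and we see the full Fourier transform of each component.

Let us place the argument among earlier works. Conductivities $\gamma(x,u)$ were treated in \cite{Sun,SunU}, conductivities $\gamma(u,\nabla u)$ in \cite{MU}, and special kinds of dependence on both $x$ and $\nabla u$ in \cite{KN,CNV,KKU}. The reduction in \cite{CFKKU} uses the higher order linearization method of \cite{KLU,FO,LLLS}. We use data $\eps f$ with one parameter, as in \cite{KN,CNV,CF}, but compare the two solutions directly instead of expanding each of them. Theorem~\ref{thm:main} has since been carried over to dimension two, by stationary phase with holomorphic and antiholomorphic phases \cite{LW,WZ}, and to simple conformally transversally anisotropic manifolds, by Gaussian beams and an induction on the order \cite{CJ}. We are not aware of an earlier proof that avoids concentration or stationary phase.

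Several ingredients are borrowed. From \cite{CFKKU} we keep the overall plan, the use of two null directions with cancelling exponents (see also \cite{LLLS}), the insertion of constant solutions, and the reduction of degree one to degree zero by symmetry (compare \cite{CNV}). The case of degree zero is a known density result \cite[Proposition 3.1]{KLS}, and the CGO solutions are those of \cite{SU}, constructed by H\"ahner's method \cite{Ha}. We prove all of these steps below.

Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main} from Proposition~\ref{prop:main}. Section~\ref{sec:cgo} describes the CGO solutions, and Section~\ref{sec:prop} proves the proposition. Two short appendices contain the standard constructions of the CGO solutions and of $u_f$.

\section{Proof of Theorem~\ref{thm:main}. Reduction to an integral identity}\label{sec:reduction}

We abbreviate $\gamma[u]=\gamma(x,u,\nabla u)$, and $\eps$ is a small positive number. By Appendix~\ref{app:direct}, for $f\in C^\infty(\p\Omega)$,
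\begin{equation}\label{eq:first}
u_{\eps f}=\eps u+o(\eps)\quad\text{in }C^1(\Om),
\end{equation}
where $u$ solves $\nabla\cdot(\gamma(x,0,0)\nabla u)=0$ with $u|_{\p\Omega}=f$. Hence $\eps^{-1}\Lambda_\gamma(\eps f)\to\gamma(x,0,0)\p_\nu u|_{\p\Omega}$, so the linear conductivities $\gamma_1(\cdot,0,0)$ and $\gamma_2(\cdot,0,0)$ have the same Dirichlet--to--Neumann map. By \cite[Theorem 0.1]{SU}, two positive conductivities in $C^\infty(\Om)$ on a smooth bounded domain in $\R^n$, $n\ge3$, are equal if their Dirichlet--to--Neumann maps are equal. Applying this on each component of $\Omega$, we get $\gamma_1(\cdot,0,0)=\gamma_2(\cdot,0,0)=:\gamma_0$.

Suppose that $\gamma_1\ne\gamma_2$. By (H2), there is then a nonzero homogeneous polynomial $P$ of some degree $m\ge1$ in $\lambda=(\rho,\mu)$, with coefficients in $C^{1,\alpha}(\Om)$, such that
\[
(\gamma_1-\gamma_2)(x,\lambda)=P(x,\lambda)+O(|\lambda|^{m+1})\quad\text{as }\lambda\to0,\text{ uniformly in }x.
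\]
We show that $P$ satisfies \eqref{eq:identity}, which contradicts Proposition~\ref{prop:main}.

Fix $u,v\in\cH$. Let $u_j$ be the small solution of \eqref{eq:bvp} with $\gamma=\gamma_j$ and $f=\eps u|_{\p\Omega}$, and put $w=u_1-u_2$, so that $w|_{\p\Omega}=0$. The difference of the two currents is
\[
\gamma_1[u_1]\nabla u_1-\gamma_2[u_2]\nabla u_2=\gamma_0\nabla w+E,
\]
where
\[
E=(\gamma_1[u_1]-\gamma_2[u_1])\nabla u_1+(\gamma_2[u_1]-\gamma_2[u_2])\nabla u_1+(\gamma_2[u_2]-\gamma_0)\nabla w.
\]
Both $u_1$ and $u_2$ satisfy \eqref{eq:first}, and $\gamma_2$ is locally Lipschitz in $\lambda$, uniformly in $x$. Therefore, uniformly on $\Om$,
\begin{equation}\label{eq:E}
E=\eps^{m+1}P(x,u,\nabla u)\nabla u+o(\eps^{m+1})+O\big(\eps(|w|+|\nabla w|)\big).
\end{equation}
The difference of the currents is divergence free, and its normal component on $\p\Omega$ vanishes because $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$. Thus
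\begin{equation}\label{eq:weak}
\int_\Omega(\gamma_0\nabla w+E)\cdot\nabla\phi\,dx=0\qquad\text{for all }\phi\in C^1(\Om).
\end{equation}
Taking $\phi=\overline w$ and using Poincar\'e's inequality, we obtain
\[
\|w\|_{H^1}\le C\|E\|_{L^2}\le C'\eps^{m+1}+C'\eps\|w\|_{H^1}.
\]
So $\|w\|_{H^1}=O(\eps^{m+1})$, and \eqref{eq:E} shows that $\eps^{-m-1}E\to P(x,u,\nabla u)\nabla u$ in $L^2(\Omega)$. Now take $\phi=v$ in \eqref{eq:weak}. Since $Lv=0$ and $w|_{\p\Omega}=0$, we have $\int_\Omega\gamma_0\nabla w\cdot\nabla v\,dx=0$, and hence $\int_\Omega E\cdot\nabla v\,dx=0$. Dividing by $\eps^{m+1}$ and letting $\eps\to0$ gives \eqref{eq:identity}. \qed

\begin{rem}
Once \eqref{eq:first} is known, holomorphy is used only to see that $\gamma_1-\gamma_2$ has a nonzero Taylor term. Consider real conductivities that are merely $C^\infty$ in $(\rho,\mu)$ with values in $C^{1,\alpha}(\Om)$, for which \eqref{eq:first} is also standard. If their Taylor series at $0$ differ, the argument gives \eqref{eq:identity} for real $u,v\in\cH$. The identity extends to complex $u=u'+iu''$ and complex $v$, because its left side at $u'+tu''$ is polynomial in $t$ and linear in $v$. So the Taylor series agree, which is the second main result of \cite{CFKKU}. The third follows by applying this to $\gamma_j(x,\rho_0+\rho,\mu)$ for each $\rho_0\in\R$ and using analyticity in $\mu$.
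\end{rem}

\section{Complex geometric optics solutions}\label{sec:cgo}

We need only the classical solutions with an exponential amplitude. The following lemma is proved in Appendix~\ref{app:cgo}.

\begin{lem}\label{lem:cgo}
Let $\zeta$ be null, and let $\eta\in\C^n$ satisfy $\zeta\cdot\eta=0$. For all real $\tau$ with $|\tau|$ large, $\cH$ contains a function
\[
U_\tau^{\zeta,\eta}=e^{\tau\zeta\cdot x}\gamma_0^{-1/2}\big(e^{\eta\cdot x}+r_\tau\big),\qquad \|r_\tau\|_{C^2(\Om)}=O(|\tau|^{-1}).
\]
\end{lem}

In particular, uniformly on $\Om$,
\begin{equation}\label{eq:grad}
\nabla U_\tau^{\zeta,\eta}=\tau e^{\tau\zeta\cdot x}\big(\gamma_0^{-1/2}e^{\eta\cdot x}\zeta+O(|\tau|^{-1})\big).
\end{equation}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

We first remove the variable $\rho$. Suppose that $P\ne0$, and write $P=\sum_{l=l_0}^m\rho^{m-l}P_l(x,\mu)$, with $P_l$ homogeneous of degree $l$ in $\mu$ and $P_{l_0}\ne0$. Replace $u$ by $u+c$ in \eqref{eq:identity}, where $c$ is a constant. The coefficient of $c^{m-l_0}$ shows that $P_{l_0}$ satisfies \eqref{eq:identity} as well. So it suffices to prove the proposition when
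\[
P=P(x,\mu)=T(x;\mu,\dots,\mu),
\]
where $T(x;\cdot)$ is a symmetric $m$-linear form on $\C^n$ and $m\ge0$. Inserting $u=t_0u_0+\dots+t_mu_m$ in \eqref{eq:identity} and taking the coefficient of $t_0\cdots t_m$, we get
\begin{equation}\label{eq:polar}
\sum_{j=0}^m\int_\Omega T(x;\nabla u_0,\dots,\widehat{\nabla u_j},\dots,\nabla u_m)\,\nabla u_j\cdot\nabla v\,dx=0
\end{equation}
for all $u_0,\dots,u_m,v\in\cH$. The hat marks an omitted argument.

\subsection{The case $m=0$}

Here $P$ is a continuous function of $x$. Put $h=P/\gamma_0$. For $u,v\in\cH$ we have $L(uv)=2\gamma_0\nabla u\cdot\nabla v$, so $\int_\Omega hL(uv)\,dx=0$. Given $\xi\in\R^n$, choose a null vector $\zeta$ with $\zeta\cdot\xi=0$, which is possible as $n\ge3$. Then $U_\tau^{\zeta,i\xi}U_{-\tau}^{\zeta,0}\to\gamma_0^{-1}e^{i\xi\cdot x}$ in $C^2(\Om)$ as $\tau\to\infty$, and so
\[
\int_\Omega hL(\gamma_0^{-1}e^{i\xi\cdot x})\,dx=0\qquad\text{for all }\xi\in\R^n.
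\]
For $\phi\in C^\infty(\Om)$, extend $\gamma_0\phi$ to a function in $C_0^\infty(\R^n)$. The Fourier inversion formula then gives $\int_\Omega hL\phi\,dx=0$. Since $L$ maps $C^\infty(\Om)$ onto itself, $h=0$.

\subsection{The case $m=1$}

Write $P=b(x)\cdot\mu$ and
\[
B(u,v,w)=\int_\Omega(b\cdot\nabla u)\,\nabla v\cdot\nabla w\,dx,\qquad u,v,w\in\cH.
\]
The form $B$ is symmetric in its last two arguments, and by \eqref{eq:polar} it is antisymmetric in its first two. A cyclic shift of the arguments therefore changes its sign. Three such shifts give $B=-B$, so $B=0$. By the case $m=0$, $b\cdot\nabla u=0$ in $\Omega$ for every $u\in\cH$. Taking $u=U_\tau^{\zeta,0}$ and using \eqref{eq:grad}, we find that $b\cdot\zeta=0$ for every null $\zeta$. The null vectors span $\C^n$, so $b=0$.

\subsection{The case $m\ge2$}

Let $T(x;\zeta^k,\tz^{m-k})$ denote the value of $T$ on $k$ copies of $\zeta$ and $m-k$ copies of $\tz$. We claim that if $\zeta,\tz$ are null and $\zeta\cdot\tz\ne0$, then
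\begin{equation}\label{eq:mixed}
T(x;\zeta^k,\tz^{m-k})=0\qquad\text{for }x\in\Om,\quad 1\le k\le m-1.
\end{equation}
Given $\xi\in\R^n$, put
\[
\tilde\eta=\frac{i\xi\cdot\zeta}{\zeta\cdot\tz}\,\tz,\qquad \eta=i\xi-\tilde\eta.
\]
Then $\zeta\cdot\eta=0$, $\tz\cdot\tilde\eta=0$ and $\eta+\tilde\eta=i\xi$. Since $k$ and $m-k$ are both nonzero, Lemma~\ref{lem:cgo} allows us to choose, for large $\tau$,
\[
\begin{aligned}
u_0&=U_{-k\tau}^{\zeta,\eta}, &\qquad u_1=\dots=u_k&=U_\tau^{\zeta,0},\\
v&=U_{-(m-k)\tau}^{\tz,\tilde\eta}, &\qquad u_{k+1}=\dots=u_m&=U_\tau^{\tz,0}.
\end{aligned}
\]
Each term of \eqref{eq:polar} is linear in each of the $m+2$ gradients, so the exponentials containing $\tau$ cancel. Divide \eqref{eq:polar} by $k(m-k)\tau^{m+2}$ and let $\tau\to\infty$, using \eqref{eq:grad}. The terms with $j>k$ tend to zero, because their limits contain the factor $\tz\cdot\tz$. The $k+1$ terms with $j\le k$ all have the same limit, and we obtain
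\[
(k+1)(\zeta\cdot\tz)\int_\Omega e^{i\xi\cdot x}\,\gamma_0^{-(m+2)/2}\,T(x;\zeta^k,\tz^{m-k})\,dx=0.
\]
As $\xi\in\R^n$ is arbitrary, \eqref{eq:mixed} follows from the injectivity of the Fourier transform.

Now let $\omega_1\in\R^n$ be any unit vector, and complete it to an orthonormal triple $\omega_1,\omega_2,\omega_3$. The vectors
\[
\zeta_t=\omega_1+i(\omega_2\cos t+\omega_3\sin t),\qquad t\in\R,
\]
satisfy $\zeta_s\cdot\zeta_t=1-\cos(s-t)$. They are therefore null, and \eqref{eq:mixed} applies to $\zeta_s,\zeta_t$ whenever $s-t\notin2\pi\Z$. Letting $t\to s$ in \eqref{eq:mixed} with $k=1$ gives $T(x;\zeta_s,\dots,\zeta_s)=0$ for every $s$. Since $2\omega_1=\zeta_0+\zeta_\pi$, we conclude that
\[
P(x,2\omega_1)=\sum_{k=0}^m\binom mk T(x;\zeta_0^k,\zeta_\pi^{m-k})=0.
\]
By homogeneity the polynomial $P(x,\cdot)$ vanishes on $\R^n$, and so $P=0$. \qed

\appendix

\section{Proof of Lemma~\ref{lem:cgo}}\label{app:cgo}

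We follow H\"ahner \cite{Ha}. With $q=\gamma_0^{-1/2}\Delta\gamma_0^{1/2}$ one has $L(\gamma_0^{-1/2}\psi)=\gamma_0^{1/2}(\Delta-q)\psi$. As $\zeta\cdot\zeta=\zeta\cdot\eta=0$, the equation $LU_\tau^{\zeta,\eta}=0$ is equivalent to
\begin{equation}\label{eq:r}
(\Delta+2\tau\zeta\cdot\nabla)r_\tau=qr_\tau+F,\qquad F=(q-\eta\cdot\eta)e^{\eta\cdot x}.
\end{equation}
A null vector has nonzero real part, so after a rotation $\operatorname{Re}\zeta=ce_1$ with $c>0$. Take a cube $Q=(-R,R)^n$ containing $\Om$, and extend $q$ and $F$ from $\Om$ to functions in $C_0^\infty(Q)$. Let
\[
X^s=e^{i\pi x_1/(2R)}H^s(\R^n/2R\Z^n),
\]
a Hilbert space with orthogonal basis $e^{ik\cdot x}$, $k\in\frac\pi R(\Z^n+\frac12e_1)$. For every $s$, $F$ belongs to $X^s$ and multiplication by $q$ is bounded on $X^s$.

The operator $\Delta+2\tau\zeta\cdot\nabla$ multiplies $e^{ik\cdot x}$ by $p(k)=-|k|^2+2i\tau\zeta\cdot k$, and
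\[
|p(k)|\ge|\operatorname{Im}p(k)|=2c|\tau||k_1|\ge\pi c|\tau|/R.
\]
So division by $p(k)$ defines an inverse $G_\tau$ of norm $O(|\tau|^{-1})$ on $X^s$. Fix $s>n/2+2$. For large $|\tau|$, a Neumann series solves $r_\tau=G_\tau(qr_\tau+F)$, and hence \eqref{eq:r}, with $\|r_\tau\|_{X^s}=O(|\tau|^{-1})$. The Sobolev embedding gives the bound in $C^2(\Om)$. Finally, for fixed $\tau$ the operator $G_\tau$ maps $X^t$ to $X^{t+2}$ for every $t$, so $r_\tau$ is smooth. \qed

\section{The direct problem}\label{app:direct}

By (H2) and Cauchy's inequalities, $\gamma(x,\lambda)=\sum_\beta c_\beta(x)\lambda^\beta$, where $\sum_\beta\|c_\beta\|_{C^{1,\alpha}(\Om)}R^{|\beta|}<\infty$ for every $R>0$. Since $C^{1,\alpha}(\Om)$ is a Banach algebra, $u\mapsto\gamma(x,u,\nabla u)$ is holomorphic from $C^{2,\alpha}(\Om)$ to $C^{1,\alpha}(\Om)$. Therefore
\[
\Phi(u)=\big(\nabla\cdot(\gamma(x,u,\nabla u)\nabla u),\,u|_{\p\Omega}\big)
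\]
is holomorphic from $C^{2,\alpha}(\Om)$ to $C^\alpha(\Om)\times C^{2,\alpha}(\p\Omega)$, and $\Phi(0)=0$. Its differential at $0$ is
\[
\Phi'(0)u=\big(\nabla\cdot(\gamma(x,0,0)\nabla u),\,u|_{\p\Omega}\big).
\]
This is an isomorphism, by (H1) and the unique solvability of the linear Dirichlet problem in H\"older spaces \cite[Theorem 6.14]{GT}. By the inverse function theorem, $u_f=\Phi^{-1}(0,f)$ is the unique small solution of \eqref{eq:bvp} for small $f$, and
\[
u_{\eps f}=\eps\,\Phi'(0)^{-1}(0,f)+o(\eps)\quad\text{in }C^{2,\alpha}(\Om).
\]
This proves \eqref{eq:first}.

\end{document}
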